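\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\X}{\mathsf X}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\D}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Kt}{\widetilde K}
\newcommand{\Rt}{\widetilde R}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sd}{\operatorname{sd}}

\title{Mixing time and optimal complexity of Multi-Level Markov Chain
Monte Carlo without overlap between levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

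\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the cost of computing a posterior
expectation from a hierarchy of approximate likelihoods, as a function of both
the tolerance and the relaxation time of the sampler. Suppose that a
Metropolis-Hastings chain for the exact posterior has relaxation time $\tau$,
and that level $\ell$ computes the logarithm of its acceptance ratio with error
at most $\lambda_\ell$, with high probability. Given a warm start, we prove that
(i) multi-level delayed acceptance with geometric subchain lengths mixes as
fast, per coarse step, as the exact chain, although it calls level $\ell$ only
once in about $\lambda_{\ell-1}^{-2}$ coarse steps; (ii) a root mean square
error $\eps$ is reached with about $\tau\lambda_{\ell-1}^2\eps^{-2}$ calls to
level $\ell$; and (iii) in the worst case no algorithm can improve this count at
any level. The state space and the proposal are general. The approximate
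posteriors may be almost singular with respect to one another, and nothing is
assumed about their mixing. For errors $s^{-\alpha\ell}$ and costs
$s^{\gamma\ell}$ the optimal cost is $(\tau/\eps^2)^{\max\{1,\gamma/(2\alpha)\}}$,
which is the cost of one run on the coarsest model plus one evaluation of the
finest. For strongly log-concave targets with Lipschitz errors, the number of
fine evaluations depends only logarithmically on the dimension.
\end{abstract}

\section{Introduction}

Multi-Level Monte Carlo (MLMC) \cite{Giles} computes an expectation from many
evaluations of a cheap model and few evaluations of an accurate one. When
independent samples are available its cost is well understood. In a Bayesian
inverse problem they are not available. The posterior $\pi\propto e^{-\Phi}\mu$
is explored by a Markov chain, and the potential $\Phi$ is known only through
approximations $\Phi_0,\Phi_1,\dots$ of increasing cost, with posteriors
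$\pi_0,\pi_1,\dots$. A tolerance $\eps$ then calls for about $\tau\eps^{-2}$
steps, where $\tau$ is the relaxation time of the chain. The basic question of
Multi-Level Markov Chain Monte Carlo (ML-MCMC) is how many of these steps need
an accurate model.

Most answers start from the telescoping sum
\[
\pi_L(Q_L)=\pi_0(Q_0)+\sum_{\ell=1}^L\bigl(\pi_\ell(Q_\ell)-\pi_{\ell-1}(Q_{\ell-1})\bigr),
\]
where $Q_\ell$ approximates a quantity of interest $Q$. Dodwell, Ketelsen,
Scheichl and Teckentrup \cite{DKST} estimate the differences with coupled
chains. Madrigal-Cianci, Nobile and Tempone \cite{MNT} analyze such couplings
for independent proposals that dominate the posteriors, and obtain a cost bound
under the hypothesis that their mean square error constants are uniform in the
level. The differences can also be estimated by reweighting, within MCMC
\cite{HSS,HQS,CFJLV}, within sequential Monte Carlo \cite{BJLTZ}, or from the
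prior \cite{SST}. Reweighting recovers the MLMC exponent in $\eps$.

These methods gain from a level when its posterior is close to the next one.
With informative data this fails on the coarse levels; see \cite{VLS} and the
shifting Gaussians of \cite[Section 7.2]{MNT}. If such levels are dropped, the
factor $\tau$ multiplies the cost of an already accurate model. The Multi-Level
Delayed Acceptance (MLDA) algorithm of Lykkegaard, Dodwell, Fox, Mingas and
Scheichl \cite{MLDA}, which builds on \cite{Liu,CF}, uses the hierarchy
differently: a subchain at level $\ell-1$ supplies the proposal at level $\ell$.
It is known to be reversible, but little is known about its speed. Subchains of
length one are compared with the exact chain in \cite{BGLR}. Venkatesan et al.\
\cite{FLARE} obtain a rate for nested subchains from a global minorization and
bounded density ratios between levels. Kutri and Scheichl \cite{KS} point out
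the lack of explicit mixing bounds for MLDA, and prove one for a modified
two-level method when the target and the surrogate are strongly log-concave.

This work answers the basic question in terms of $\tau$ and of the error
$\lambda_\ell$ that level $\ell$ makes in \emph{one} logarithmic acceptance
ratio. Our first contribution, Theorem~\ref{thm:mix}, is a mixing theorem for
MLDA with any number of levels and a general proposal. Counted in coarse steps,
MLDA relaxes as fast as the exact chain, up to a universal constant and a small
additive error, provided level $\ell$ is consulted once in about
$\lambda_{\ell-1}^{-2}$ steps. The second, Theorem~\ref{thm:cost}, is an
estimator that uses about $\tau\lambda_{\ell-1}^2\eps^{-2}$ evaluations at level
$\ell$. The third, Theorem~\ref{thm:lower}, is a matching lower bound for all
algorithms.

For a comparison, let $\lambda_\ell=s^{-\alpha\ell}$, let level $\ell$ cost
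$s^{\gamma\ell}$, and put $g=\gamma/(2\alpha)$. The posteriors $\pi_\ell$ and
$\pi$ need not overlap until $\sqrt\tau\lambda_\ell\approx1$, and that level
costs $\tau^g$. Up to logarithms, the costs from a warm start are as follows.
\begin{center}
\begin{tabular}{ll}
\hline
single-level chain & $(\tau\eps^{-2})^{1+g}$\\
chain on the first overlapping level, reweighting above it
 & $\tau^{1+g}\eps^{-2}+(\tau\eps^{-2})^g$\\
this work, upper and lower bound & $\tau\eps^{-2}+(\tau\eps^{-2})^g$\\
\hline
\end{tabular}
\end{center}
Thus the multi-level gain applies to $\tau$ exactly as it does to $\eps^{-2}$.
The closest precedent we know for the quadratic count is due to Gopi, Lee and
Liu \cite{GLL}. They sample a convex Lipschitz perturbation of a tractable
strongly convex potential by a proximal method, with a number of evaluations
quadratic in the Lipschitz constant, and give a lower bound in their setting.

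Section~\ref{sec:back} fixes notation and Section~\ref{sec:alg} describes the
sampler. Its convergence is studied in Section~\ref{sec:conv}, and the upper and
lower cost bounds are proved in Section~\ref{sec:cost}. Section~\ref{sec:impl}
discusses tuning and the construction of a warm start. We check the assumptions
on examples in Section~\ref{sec:ex} and conclude in Section~\ref{sec:concl}.

\section{Background}\label{sec:back}

\subsection{Background on Markov chains}

Let $\X$ be a standard Borel space. For $f:\X\to\R$ we write
$\Delta f(x,y)=f(y)-f(x)$ and $\osc f=\sup f-\inf f$. For a finite measure $m$
and a Markov kernel $K$, let $m\otimes K$ be the measure $m(\dd x)K(x,\dd y)$.
The kernel is \emph{$m$-reversible} if $m\otimes K$ is symmetric. It is then a
self-adjoint contraction of $L_2(m)$, and it is called \emph{positive} if this
operator is positive semidefinite. A probability measure $\nu$ is
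\emph{$M$-warm} for $\pi$ if $\nu\le M\pi$.

Let $J>0$ and $p=J/(1+J)$, and let $N$ be geometric with mean $J$, that is,
$\mathbb P(N=i)=(1-p)p^i$ for $i\ge0$. Running $K$ for $N$ steps gives the
\emph{resolvent} kernel $R$, which satisfies
\begin{equation}\label{eq:res}
R=\sum_{i\ge0}(1-p)p^iK^i=\bigl(I+J(I-K)\bigr)^{-1},\qquad
\sum_{i\ge0}\mathbb P(N>i)K^i=JR .
\end{equation}
If $K$ is $m$-reversible, then $R$ is $m$-reversible and positive.

Let $K$ be $m$-reversible and let $w>0$ be $m$-integrable. The
\emph{Metropolized} kernel $K^w$ proposes $y\sim K(x,\cdot)$ and accepts with
probability $\min\{1,w(y)/w(x)\}$. We have
\begin{equation}\label{eq:met}
(wm)\otimes K^w\ge\min\{w(x),w(y)\}\;m\otimes K,
\quad\text{with equality off the diagonal.}
\end{equation}
So $K^w$ is $wm$-reversible. If $K$ is positive, so is $K^w$ (cf.\ \cite{RU}),
since for bounded $f$
\[
\langle f,K^wf\rangle_{wm}\ge\int_0^\infty
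\langle f\mathbf 1_{\{w>u\}},K(f\mathbf 1_{\{w>u\}})\rangle_m\,\dd u\ge0 .
\]

Given the target $\pi$, we define for \emph{every} kernel $K$, whether or not it
preserves $\pi$,
\[
\D(K;f)=\tfrac12\int(\Delta f)^2\,\dd(\pi\otimes K).
\]
We say that $K$ satisfies the \emph{weak Poincar\'e inequality}
$\mathrm{WP}(T,\omega)$ \cite{RW,ALPW22} if
\[
\V_\pi[f]\le T\,\D(K;f)+\omega(\osc f)^2\qquad\text{for all bounded }f .
\]
For a positive $\pi$-reversible kernel, this means that the chain relaxes in $T$
steps up to an error governed by $\omega$; see Lemma~\ref{lem:app}.

\subsection{Bayesian inverse problems and Markov chain Monte Carlo}

Let $\mu$ be a $\sigma$-finite measure on $\X$, usually the prior. Let
$\Phi,\Phi_0,\dots,\Phi_L:\X\to\R$, with $L\ge1$, be potentials such that
$e^{-\Phi}$ and all $e^{-\Phi_\ell}$ are $\mu$-integrable. Their posteriors are
$\pi,\pi_0,\dots,\pi_L$. We put
\[
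\psi_\ell=\Phi-\Phi_\ell,\qquad m_\ell=e^{\psi_\ell}\pi ,
\]
so that $m_\ell$ is a multiple of $\pi_\ell$.

Fix a proposal kernel $q$ such that $\mu(\dd y)q(y,\dd x)$ has a positive
density $r(x,y)$ with respect to $\mu(\dd x)q(x,\dd y)$. The Metropolis-Hastings
(MH) kernel for a potential $\Psi$ draws $y\sim q(x,\cdot)$ and accepts with
probability $\min\{1,re^{-\Delta\Psi}\}$. It is $e^{-\Psi}\mu$-reversible
\cite{Tierney}. This covers random walk, preconditioned Crank-Nicolson (pCN) and
independent proposals, as well as Langevin proposals driven by a coarse
gradient. We denote by $P$ the MH kernel for $\Phi$. It serves only as a
benchmark and is never simulated.

Throughout, $A\lesssim B$ means $A\le CB$, and $A=\Ot(B)$ means
$A\le C(L\log(2/\rho))^CB$. Here $C$ is a universal constant and $\rho$ is the
failure probability in Assumption~\ref{ass:local} below.

\section{Multi-level Markov Chain Monte Carlo}\label{sec:alg}

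We use the MLDA recursion of \cite{MLDA} with geometric subchain lengths. Fix
real numbers $1=n_0\le n_1\le\dots\le n_L$ and put $J_\ell=n_\ell/n_{\ell-1}$.

\begin{algo}[One step at level $\ell$ from the state $x$]\label{alg}
If $\ell=0$, make one MH step for $\Phi_0$ with proposal $q$. We call the pair
$(x,y)$, $y\sim q(x,\cdot)$, an \emph{elementary proposal}. If $\ell\ge1$:
\begin{enumerate}
\item Draw a geometric variable $N$ with mean $J_\ell$.
\item Starting from $x$, make $N$ steps at level $\ell-1$, and call the result $y$.
\item Return $y$ with probability
$\min\{1,\exp(\Delta\Phi_{\ell-1}(x,y)-\Delta\Phi_\ell(x,y))\}$, and $x$ otherwise.
\end{enumerate}
\end{algo}

Let $K_\ell$ be the kernel of one step at level $\ell$. Its proposal $R_\ell$ is
the resolvent of $K_{\ell-1}$ with mean $J_\ell$, and $K_\ell=R_\ell^w$ with
$w=e^{\psi_\ell-\psi_{\ell-1}}$. By induction, $R_\ell$ is
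$m_{\ell-1}$-reversible, $K_\ell$ is $m_\ell$-reversible, and $K_\ell$ is
positive for $\ell\ge1$.

A step at level $L$ contains on average $n_L/n_\ell$ steps at level $\ell$. If
the potentials are stored with the states, each of these needs one new
evaluation of $\Phi_\ell$. So $n_\ell$ is the mean number of coarse steps per
evaluation of $\Phi_\ell$.

\section{Convergence analysis of the ML-MCMC algorithm}\label{sec:conv}

We make two assumptions. Both concern a single step started from the exact
posterior.

\begin{assumption}[Relaxation time]\label{ass:gap}
There is $\tau\ge1$ such that $\V_\pi[f]\le\tau\D(P;f)$ for all bounded $f$.
\end{assumption}

\begin{assumption}[Local errors]\label{ass:local}
There are $\lambda_0\ge\dots\ge\lambda_L\ge0$, $\rho\in(0,1)$ and a symmetric
measurable set $G\subset\X^2$ such that $(\pi\otimes q)(G^c)\le\rho$ and
$|\Delta\psi_\ell|\le\lambda_\ell$ on $G$ for $\ell=0,\dots,L$.
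\end{assumption}

Assumption~\ref{ass:local} bounds the increments of $\psi_\ell$ and not its
size, so $\pi_\ell$ may be almost singular with respect to $\pi$. We will take
$\rho$ polynomially small in $\eps/\tau$. If the increments have exponential
tails, this costs a logarithmic factor in $\lambda_\ell$.

In this section the target is the finest posterior, $\Phi_L=\Phi$. The main
result is the following.

\begin{theorem}[Relaxation of MLDA]\label{thm:mix}
Suppose Assumptions \ref{ass:gap} and \ref{ass:local} hold and $\Phi_L=\Phi$.
Put $\theta=L\log(16/\rho)$ and $\bar\tau=\tau+n_1+\dots+n_L$, and suppose that
\begin{equation}\label{eq:len}
\theta^2\lambda_{\ell-1}^2(n_1+\dots+n_\ell)\le\tfrac12,\qquad\ell=1,\dots,L .
\end{equation}
Then $K_L$ satisfies $\mathrm{WP}(T,\omega)$ with
\[
T=54\,\bar\tau/n_L,\qquad\omega=324L^2\bar\tau\rho .
\]
Moreover, a step at level $L$ started from $\pi$ makes an elementary proposal
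outside $G$ with probability at most $\omega$.
\end{theorem}

Since a step at level $L$ contains $n_L$ coarse steps on average, MLDA relaxes
in $54\bar\tau$ coarse steps. To express the cost, put $\lambda_{-1}=1$ and
\[
V_\ell=1+\tau\min\{1,\lambda_{\ell-1}^2\}.
\]
By listing the finest potential twice we may assume that
$\lambda_{L-1}=\lambda_L=0$. The \emph{tuned sampler} is then defined as
follows. Put $H=2L\theta^2$, let $j$ be the first level with
$H\lambda_j^2\le1$, and apply Algorithm~\ref{alg} to the list
$\Phi_j,\dots,\Phi_L$ with
\begin{equation}\label{eq:tune}
n_j=1,\qquad n_\ell=\min\{\tau,(H\lambda_{\ell-1}^2)^{-1}\}\quad(j<\ell\le L).
\end{equation}

\begin{corollary}[Cost of one sample]\label{cor:sample}
Suppose Assumptions \ref{ass:gap} and \ref{ass:local} hold, $\Phi_L=\Phi$ and
$\lambda_{L-1}=0$. The conclusions of Theorem~\ref{thm:mix} hold for the tuned
sampler with $T=108L$ and $\omega=648L^3\tau\rho$. One step uses on average at
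most $HV_\ell$ evaluations of $\Phi_\ell$. From an $M$-warm start, the sampler
comes within total variation distance $\lesssim M(L^3\tau\rho)^{1/2}$ of $\pi$
after an expected number $\Ot(V_\ell)$ of evaluations of $\Phi_\ell$.
\end{corollary}

The proofs are given at the end of the section. The difficulty is that the
subchains do not preserve $\pi$ and are far from their own equilibria. In
addition, losing a constant factor at each level would change the exponent of
the cost. The estimates below lose only a factor $1+O(1/L)$ per level, and this
is where the geometric lengths are used.

Until the end of the proof of Theorem~\ref{thm:mix} we assume its hypotheses and
put $\eta=1/L$. We write $\Kt_\ell$ and $\Rt_\ell$ for the kernels of the
\emph{truncated algorithm}, which rejects every elementary proposal outside $G$.
Since $G$ is symmetric, these kernels have the same reversibility properties as
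$K_\ell$ and $R_\ell$.

\subsection{Displacement of the subchains}

For an $m$-reversible kernel $K$ and a measurable function $\varphi$, define
\[
\chi_\varphi(K)=\sup\Bigl\{\int(\cosh\Delta\varphi-1)F(x)F(y)\,\dd(m\otimes K)
:\ F\ge0,\ \|F\|_{L_2(m)}\le1\Bigr\}.
\]
The next lemma follows this quantity through the two operations that make up a
level. Its second part uses the exponential conjugation of Davies \cite{Davies}.

\begin{lemma}\label{lem:chi}
Let $K$ be $m$-reversible.
\begin{enumerate}
\item[(i)] $\chi_\varphi(K^w)\le\chi_\varphi(K)$, where the left side is computed with $wm$.
\item[(ii)] If $R$ is the resolvent with mean $J$ and $b=J\chi_\varphi(K)<1$,
then $\chi_\varphi(R)\le b/(1-b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The integrand vanishes on the diagonal. Use \eqref{eq:met}, the inequality
$\min\{w(x),w(y)\}\le\sqrt{w(x)w(y)}$, and
$\|F\sqrt w\|_{L_2(m)}=\|F\|_{L_2(wm)}$.

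(ii) Clipping $\varphi$ to $[-n,n]$ gives increments whose absolute values
increase to $|\Delta\varphi|$ as $n\to\infty$. By monotone convergence we may
therefore assume that $\varphi$ is bounded. All inner products below are in
$L_2(m)$. Put $A=I+J(I-K)=R^{-1}$, so that $A\succeq I$. By the symmetry of
$m\otimes K$, every $u\in L_2(m)$ satisfies
\[
\langle u,e^{-\varphi}K(e^{\varphi}u)\rangle
=\int u(x)u(y)\cosh\Delta\varphi\,\dd(m\otimes K)
\le\langle u,Ku\rangle+\chi_\varphi(K)\|u\|^2 .
\]
Given $F\ge0$, take $u=e^{-\varphi}R(e^\varphi F)$. Then
$F=e^{-\varphi}A(e^\varphi u)$, and hence
\[
\langle F,u\rangle\ge\langle u,Au\rangle-b\|u\|^2\ge(1-b)\langle u,Au\rangle .
\]
By the Cauchy-Schwarz inequality,
$\langle F,u\rangle^2\le\langle F,RF\rangle\langle u,Au\rangle$. It follows that
$\langle F,u\rangle\le\langle F,RF\rangle/(1-b)$. Finally, by the symmetry of
$m\otimes R$,
\[
\int(\cosh\Delta\varphi-1)F(x)F(y)\,\dd(m\otimes R)
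=\langle F,u\rangle-\langle F,RF\rangle\le\frac b{1-b}\|F\|^2 .\qedhere
\]
\end{proof}

\begin{lemma}[The subchains almost preserve $\pi$]\label{lem:tail}
For $1\le\ell\le L$, the symmetric set
$B_\ell=\{|\Delta\psi_{\ell-1}|>\eta\}\cup\{|\Delta\psi_\ell|>\eta\}$ satisfies
$(\pi\otimes\Rt_\ell)(B_\ell)\le\rho$. Moreover, for measurable $h:\X\to[0,1]$,
\begin{equation}\label{eq:quasi}
e^{-\eta}\bigl(\pi(h)-\rho\bigr)\le\pi(\Rt_\ell h)\le e^\eta\pi(h)+\rho .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be $\theta\psi_{\ell-1}$ or $\theta\psi_\ell$, and put
$a=\theta^2\lambda_{\ell-1}^2\le1/2$. The kernel $\Kt_0$ moves only along pairs
in $G$, so $\chi_\varphi(\Kt_0)\le\cosh\sqrt a-1\le a$. Lemma~\ref{lem:chi} and
induction on $i$ give
\[
\chi_\varphi(\Kt_i)\le\chi_\varphi(\Rt_i)\le\frac{an_i}{1-a(n_1+\dots+n_i)},
\qquad1\le i\le\ell .
\]
By \eqref{eq:len}, the denominators are at least $1/2$ and
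$\chi_\varphi(\Rt_\ell)\le1$. The function $F=e^{-\psi_{\ell-1}/2}$ has norm one
in $L_2(m_{\ell-1})$. Inserting it in the definition of $\chi_\varphi$ gives
\[
\int e^{-\Delta\psi_{\ell-1}/2}(\cosh\Delta\varphi-1)\,\dd(\pi\otimes\Rt_\ell)\le1 .
\]
We have $\cosh t-1\ge e^{t}/4$ for $t\ge2$, and $\theta\eta=\log(16/\rho)\ge2$.
For $\varphi=\theta\psi_{\ell-1}$, the integrand is therefore at least
$e^{(\theta-1/2)\eta}/4\ge2/\rho$ on $\{|\Delta\psi_{\ell-1}|>\eta\}$. For
$\varphi=\theta\psi_\ell$, the same lower bound holds on
$\{|\Delta\psi_{\ell-1}|\le\eta<|\Delta\psi_\ell|\}$. Each of these two sets has
measure at most $\rho/2$, and their union is $B_\ell$.

Since $\Rt_\ell$ is $m_{\ell-1}$-reversible,
\[
\pi(\dd x)\Rt_\ell(x,\dd y)=e^{\Delta\psi_{\ell-1}(x,y)}\,\pi(\dd y)\Rt_\ell(y,\dd x).
\]
On $B_\ell^c$ the exponential lies in $[e^{-\eta},e^\eta]$. Integrating $h(y)$
over $B_\ell^c$ and using the bound for $B_\ell$ gives \eqref{eq:quasi}.
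\end{proof}

\subsection{Comparison of consecutive levels}

\begin{lemma}\label{lem:comp}
Let $1\le\ell\le L$, let $f:\X\to[0,1]$ be measurable and put $g=\Rt_\ell f$. Then
\[
\|f-g\|_{L_2(\pi)}^2+J_\ell\,\D(\Kt_{\ell-1};g)
\le e^{3\eta}\bigl(\D(\Kt_\ell;f)+2J_\ell\rho\bigr).
\]
\end{lemma}

\begin{proof}
Write $K=\Kt_{\ell-1}$, $R=\Rt_\ell$ and $J=J_\ell$. Put
\[
\Gamma(x)=\int(\Delta g(x,y))^2K(x,\dd y)=\bigl(K(g^2)-2gKg+g^2\bigr)(x).
\]
Then $0\le\Gamma\le1$ and $\pi(\Gamma)=2\D(K;g)$. Since $f=g+J(g-Kg)$, expanding
the square gives
\[
(f-g)^2+J\Gamma=f^2-\bigl(I+J(I-K)\bigr)(g^2).
\]
Applying $R$, we find $R(f^2)-g^2=R[(f-g)^2+J\Gamma]$. Therefore, pointwise,
\[
\int(\Delta f(\cdot,y))^2R(\cdot,\dd y)=(f-g)^2+R[(f-g)^2]+JR\Gamma .
\]
Integrate against $\pi$ and apply the lower bound in \eqref{eq:quasi} to
$(f-g)^2$ and to $\Gamma$. This yields
\[
\|f-g\|^2_{L_2(\pi)}+J\D(K;g)\le e^\eta\D(R;f)+(1+J)\rho/2 .
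\]
Outside $B_\ell$, level $\ell$ accepts with probability at least $e^{-2\eta}$.
Hence $\D(R;f)\le e^{2\eta}\D(\Kt_\ell;f)+\rho/2$. The claim follows because
$J\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Write $\sd(f)=\V_\pi[f]^{1/2}$. We show by induction that all measurable
$f:\X\to[0,1]$ satisfy
\begin{equation}\label{eq:ind}
\sd(f)\le\bigl(T_\ell\,\D(\Kt_\ell;f)\bigr)^{1/2}+r_\ell ,
\end{equation}
where $T_0=e^{\lambda_0}\tau$, $r_0=(\tau\rho)^{1/2}$, and
\[
T_\ell=e^{3\eta}(1+T_{\ell-1}/J_\ell),\qquad
r_\ell=r_{\ell-1}+(2T_\ell J_\ell\rho)^{1/2}.
\]
On $G$, the acceptance probabilities of $P$ and $\Kt_0$ differ by a factor of at
most $e^{\lambda_0}$. Thus $\D(P;f)\le e^{\lambda_0}\D(\Kt_0;f)+\rho/2$, and
Assumption~\ref{ass:gap} gives the case $\ell=0$. For $\ell\ge1$, apply the
induction hypothesis to $g=\Rt_\ell f$, which also takes values in $[0,1]$:
\begin{align*}
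\sd(f)&\le\|f-g\|_{L_2(\pi)}+\bigl(T_{\ell-1}\D(\Kt_{\ell-1};g)\bigr)^{1/2}+r_{\ell-1}\\
&\le(1+T_{\ell-1}/J_\ell)^{1/2}
\bigl(\|f-g\|^2_{L_2(\pi)}+J_\ell\D(\Kt_{\ell-1};g)\bigr)^{1/2}+r_{\ell-1}.
\end{align*}
Lemma~\ref{lem:comp} now gives \eqref{eq:ind}.

The recursion reads $n_\ell T_\ell=e^{3\eta}(n_\ell+n_{\ell-1}T_{\ell-1})$, and
\eqref{eq:len} implies $\lambda_0\le0.26$. Since $J_\ell\le n_\ell$, we obtain
\[
n_\ell T_\ell\le e^{3.26}\bar\tau\le27\bar\tau,\qquad
r_L\le(1+\sqrt{54}L)(\bar\tau\rho)^{1/2}\le9L(\bar\tau\rho)^{1/2}.
\]

It remains to remove the truncation. Let $e_\ell(x)$ be the expected number of
elementary proposals outside $G$ in one truncated step at level $\ell$ from $x$.
Then $0\le e_0\le1$ and $\pi(e_0)\le\rho$. By \eqref{eq:res},
$e_\ell=J_\ell\Rt_\ell e_{\ell-1}$. Applying the upper bound in \eqref{eq:quasi}
$L$ times, we get
\[
\pi(e_L)=n_L\,\pi(\Rt_L\cdots\Rt_1e_0)\le e(L+1)n_L\rho\le6Ln_L\rho\le\omega .
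\]
Driven by the same random numbers, the original and truncated algorithms agree
until the first such proposal. This proves the last assertion of the theorem. It
also gives $\D(\Kt_L;f)\le\D(K_L;f)+3Ln_L\rho$. Squaring \eqref{eq:ind}, we
conclude that
\[
\V_\pi[f]\le\frac{54\bar\tau}{n_L}\D(K_L;f)+162L\bar\tau\rho+162L^2\bar\tau\rho .
\]
An affine change of $f$ extends this to all bounded functions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sample}]
The numbers \eqref{eq:tune} are nondecreasing and satisfy \eqref{eq:len} for the
shortened list. Also $n_L=\tau$ and $\bar\tau\le2L\tau$, which gives $T$ and
$\omega$. A level $\ell>j$ is evaluated
$\tau/n_\ell=\max\{1,H\tau\lambda_{\ell-1}^2\}\le HV_\ell$ times per step on
average. Level $j$ is evaluated $\tau$ times, and $\tau\le HV_j$ because either
$j=0$ or $H\lambda_{j-1}^2>1$. For the last claim, use Lemma~\ref{lem:app}(i)
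with $t=\lceil T\log(1/\rho)\rceil$.
\end{proof}

\section{Cost analysis of the ML-MCMC algorithm}\label{sec:cost}

We now estimate $\pi(Q)$, and no longer assume that $\Phi_L=\Phi$. On the fine
levels we also use a bound on the size of the errors. Its first part follows
from Assumptions \ref{ass:gap} and \ref{ass:local} with
$\delta_\ell=\Ot(\sqrt\tau\lambda_\ell)$, after a change of $G$ and $\rho$
(Section~\ref{ss:conc}). We state it separately because smaller values are often
available.

\begin{assumption}[Global errors]\label{ass:global}
There are $\delta_0\ge\dots\ge\delta_L>0$ and constants $c_\ell$ such that
\begin{enumerate}
\item $G\subset S\times S$, where
$S=\{x:|\psi_\ell(x)-c_\ell|\le\delta_\ell\text{ for }\ell=0,\dots,L\}$;
\item $\|Q\|_{L_2(\pi)}\le1$ and $\|Q_\ell-Q\|_{L_2(\pi)}\le\delta_\ell$ for $\ell=0,\dots,L$.
\end{enumerate}
\end{assumption}

Let $\delta_L\le\eps\le1/2$, and let $k$ be the first level with $\delta_k\le1$.
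We use delayed acceptance up to level $k$, and reweighting in the spirit of
\cite{SST,CFJLV} above it. Run the tuned sampler for the list
$\Phi_0,\dots,\Phi_k,\Phi_k$, with the parameters
\begin{equation}\label{eq:par}
\tau'=e^2\tau,\qquad\rho'=e^2\rho,\qquad
\lambda'=(2\lambda_0,\dots,2\lambda_{k-1},0,0),
\end{equation}
from an initial law that is $M$-warm for $\pi$. Discard
$t_0=\lceil108(L+1)\log(M\eps^{-4})\rceil$ steps and call the next states
$Z_1,Z_2,\dots$. Put
\[
A_\ell^N=\frac{\sum_{i=1}^Ne^{(\Phi_k-\Phi_\ell)(Z_i)}Q_\ell(Z_i)}
{\sum_{i=1}^Ne^{(\Phi_k-\Phi_\ell)(Z_i)}},\qquad
N_k=\Bigl\lceil\frac{L^3}{\eps^2}\Bigr\rceil,\qquad
N_\ell=\Bigl\lceil\frac{L^3\delta_{\ell-1}^2}{\eps^2}\Bigr\rceil\quad(\ell>k).
\]
The estimator $\widehat Q$ is the projection onto $[-1,1]$ of
\begin{equation}\label{eq:est}
A_k^{N_k}+\sum_{\ell=k+1}^L\bigl(A_\ell^{N_\ell}-A_{\ell-1}^{N_\ell}\bigr).
\end{equation}
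An \emph{evaluation at level $\ell$} returns $\Phi_\ell$ and $Q_\ell$ at one point.

\begin{theorem}[Upper bound]\label{thm:cost}
Suppose Assumptions \ref{ass:gap}--\ref{ass:global} hold with
$\delta_L\le\eps\le1/2$ and $\rho\le(\eps/(ML\tau))^7$. Then
$\E(\widehat Q-\pi(Q))^2\lesssim\eps^2$. The expected number of evaluations at
level $\ell$ is
\[
\Ot(V_\ell\,\eps^{-2})\quad\text{if }\ell\le k,\qquad\qquad
\Ot(1+\delta_{\ell-1}^2\eps^{-2})\quad\text{if }\ell>k .
\]
\end{theorem}

To discuss optimality, fix $\tau$ and a sequence
$1=\lambda_{-1}\ge\lambda_0\ge\lambda_1\ge\dots>0$. Let
$\mathcal P(\tau,\lambda)$ be the class of problems, with infinite hierarchies,
such that Assumption~\ref{ass:gap} holds, $\|Q\|_{L_2(\pi)}\le1$, and for every
$\ell$
\[
|\Delta\psi_\ell|\le\lambda_\ell\quad(\pi\otimes q)\text{-a.e.},\qquad
\|Q_\ell-Q\|_{L_2(\pi)}\le\sqrt\tau\lambda_\ell .
\]
In the lower bound, an algorithm may be randomized and adaptive. It knows $\X$,
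$\mu$, $q$ and $Q$, it receives one exact draw from $\pi$, and it may evaluate
any level at any point.

\begin{theorem}[Lower bound]\label{thm:lower}
There is a universal $c>0$ with the following property. Let $\tau\ge300$,
$\ell\ge0$ and $0<\eps\le c\min\{1,\sqrt\tau\lambda_{\ell-1}\}$. If an algorithm
has mean square error at most $\eps^2$ on all of $\mathcal P(\tau,\lambda)$,
then on some problem of this class its expected number of evaluations at levels
$\ge\ell$ is at least $c\,\tau\lambda_{\ell-1}^2\eps^{-2}$.
\end{theorem}

\begin{corollary}[Optimal complexity]\label{cor:opt}
Let $\tau\ge300$ and $\eps\le c$, where $c>0$ is a small universal constant, and
suppose an $M$-warm start is given.
\begin{enumerate}
\item[(i)] Let $L\ge1$ satisfy $\sqrt\tau\lambda_L\log(ML\tau/\eps)\le c\eps$.
On $\mathcal P(\tau,\lambda)$, mean square error $\eps^2$ is attained with an
expected number $\Ot(1+\tau\lambda_{\ell-1}^2\eps^{-2})$ of evaluations at each
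level $\ell\le L$. Here $\Ot$ hides powers of $L$ and $\log(M\tau/\eps)$.
\item[(ii)] Let $\lambda_\ell=s^{-\alpha\ell}$ for $\ell\ge0$ and let an
evaluation at level $\ell$ cost $s^{\gamma\ell}$, with $s>1$ and
$\alpha,\gamma>0$. The least worst-case expected cost of attaining mean square
error $\eps^2$ on $\mathcal P(\tau,\lambda)$ is
\[
(\tau/\eps^2)^{\max\{1,\;\gamma/(2\alpha)\}},
\]
up to constant factors and powers of $\log(M\tau/\eps)$ that depend only on
$s,\alpha,\gamma$.
\end{enumerate}
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:cost}}

The evaluation counts follow from \eqref{eq:tune} as in
Corollary~\ref{cor:sample}, since the sampler makes $t_0+N_k=\Ot(\eps^{-2})$
steps and $N_\ell$ is nonincreasing. We bound the error in three steps. Adding
constants to the potentials changes neither the sampler nor the estimator, so we
assume $c_\ell=0$.

\emph{Step 1: an auxiliary target.} The measure $\pi_k$ may have much of its
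mass outside $S$, so we replace it. For $\ell\ge k$, let $\bar\psi_\ell$ be
$\psi_\ell$ clipped to $[-\delta_\ell,\delta_\ell]$, and let $\bar\pi_\ell$ be
the probability measure proportional to $e^{\bar\psi_\ell}\pi$. Then
\begin{equation}\label{eq:dens}
e^{-2\delta_\ell}\le\dd\bar\pi_\ell/\dd\pi\le e^{2\delta_\ell}.
\end{equation}
Put $\Phi'=\Phi-\bar\psi_k$. Its posterior is $\pi'=\bar\pi_k$, and
$\Phi'=\Phi_k$ on $S$.

We claim that the target $\Phi'$ and the list $\Phi_0,\dots,\Phi_k,\Phi'$
satisfy Assumptions \ref{ass:gap} and \ref{ass:local} with the parameters
\eqref{eq:par}. Let $w=\dd\pi'/\dd\pi$, so that $\sup w\le e^2\inf w$. We have
$\V_{\pi'}[f]\le(\sup w)\V_\pi[f]$. The accepted moves of $P$ have as stationary
measure the minimum of $\pi\otimes q$ and its transpose, and likewise for
$\pi'$. So the Dirichlet form of the MH kernel for $\Phi'$ is at least
$(\inf w)\D(P;f)$. This gives $\tau'$. Next, \eqref{eq:dens} gives $\rho'$.
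Finally, $\Phi'-\Phi_\ell=\psi_\ell-\psi_k$ on $S$ and $G\subset S\times S$,
which gives $\lambda'$.

By Corollary~\ref{cor:sample}, the tuned sampler $K'$ for this list satisfies
$\mathrm{WP}(T,\omega)$ with respect to $\pi'$, where
\[
T=108(L+1),\qquad\omega\lesssim L^3\tau\rho\le\eps^7M^{-7}L^{-4}.
\]

\emph{Step 2: reduction to a stationary chain.} Drive the actual chain and the
$K'$-chain by the same random numbers. They agree, and stay in $S$, as long as
the initial state is in $S$ and all elementary proposals are in $G$. The law of
the $K'$-chain is $e^2M$-warm for $\pi'$ at all times, and $\pi(S^c)\le\rho$. So
this coupling fails with probability
$\lesssim M\rho+M(t_0+N_k)\omega\lesssim\eps^2$. By Lemma~\ref{lem:app}(i), the
law of the $K'$-chain at time $t_0$ is within total variation distance
$\lesssim\eps^2$ of $\pi'$.

Put $w_\ell=\dd\bar\pi_\ell/\dd\pi'$. On $S$ it is a constant multiple of
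$e^{\Phi_k-\Phi_\ell}$. Since $|\widehat Q-\pi(Q)|\le2$, it now suffices to
bound the error when $(Z_i)$ is the stationary $K'$-chain and $A_\ell^N$ is
formed with the weights $w_\ell$.

\emph{Step 3: bias and fluctuations.} Put $a_\ell=\bar\pi_\ell(Q_\ell)$ and
$f_\ell=w_\ell(Q_\ell-a_\ell)$, so that $\pi'(f_\ell)=0$. From \eqref{eq:dens}
and Assumption~\ref{ass:global}, with norms in $L_2(\pi')$,
\begin{gather*}
e^{-4}\le w_\ell\le e^4,\qquad|w_\ell-w_{\ell-1}|\lesssim\delta_{\ell-1},\qquad
|a_\ell-\pi(Q)|\lesssim\delta_\ell,\\
\|f_\ell\|\lesssim1,\qquad\|f_\ell-f_{\ell-1}\|\lesssim\delta_{\ell-1}.
\end{gather*}
Write $\mathsf S_Nh=N^{-1}\sum_{i=1}^Nh(Z_i)$. Then
$A_\ell^N-a_\ell=\mathsf S_Nf_\ell/\mathsf S_Nw_\ell$. So the distance from
\eqref{eq:est} to $a_L$ is at most a universal constant times
\[
|\mathsf S_{N_k}f_k|+\sum_{\ell=k+1}^L\Bigl(|\mathsf S_{N_\ell}(f_\ell-f_{\ell-1})|
+|\mathsf S_{N_\ell}(\delta_{\ell-1}f_{\ell-1})|\Bigr).
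\]
There are at most $2L+1$ terms. Each has the form $|\mathsf S_Nh|$ with
$\pi'(h)=0$, $\|h\|\lesssim1$ and $\|h\|^2/N\lesssim\eps^2L^{-3}$.
Lemma~\ref{lem:app}(ii) with $B=L\eps^{-2}$ gives $\mathsf S_Nh=U+U'$ with
$\E U^2\lesssim\eps^2L^{-2}$ and $\E|U'|\lesssim\eps^2/L$.

Summing these bounds and adding the bias $|a_L-\pi(Q)|\lesssim\eps$, we obtain
$|\widehat Q-\pi(Q)|\le\min\{2,W+W'\}$ with $W,W'\ge0$, $\E W^2\lesssim\eps^2$
and $\E W'\lesssim\eps^2$. The inequality $\min\{2,W+W'\}^2\le2W^2+4W'$ finishes
the proof.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\emph{The problems.} Write $\lambda=\lambda_{\ell-1}\le1$. Let $D$ be an odd
integer, and let $\X=\{1,\dots,m\}\times\{0,\dots,D\}$ with $\mu$ uniform. We
call $\{i\}\times\{0,\dots,D\}$ the $i$th leg. From $(i,j)$, the proposal makes
each of three moves with probability $1/3$: to $(i,j+1)$, to $(i,j-1)$, or, if
$j=0$, to $(i',0)$ with $i'$ uniform. It stays put when the chosen move is
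unavailable. This proposal is symmetric. For $z\in\{-1,1\}^m$ put
\[
\Phi(i,j)=-z_i\lambda j,\qquad Q(i,j)=\operatorname{sign}(j-D/2).
\]
Let the potentials at levels below $\ell$ be zero, let the others equal $\Phi$,
and let all approximations of $Q$ be exact. The error bounds that define
$\mathcal P(\tau,\lambda)$ then hold. Put
\[
A=e^{\lambda D},\qquad\Sigma=\sum_{j=0}^De^{-\lambda j},\qquad
\sigma=\tanh\frac{\lambda(D+1)}4 .
\]
Let $v$ be the common value of $\pi(i,0)$. A leg with $z_i=1$ has mass
$vA\Sigma$, and $Q$ has conditional mean $\sigma$ on it. A leg with $z_i=-1$ has
mass $v\Sigma$ and conditional mean $-\sigma$. If $\hat p$ is the fraction of
indices with $z_i=1$, then
\begin{equation}\label{eq:piQ}
\pi(Q)=\sigma\,\frac{\hat pA-(1-\hat p)}{\hat pA+(1-\hat p)} .
\end{equation}

\emph{Their relaxation time.} An edge $\{x,y\}$ inside a leg contributes
$\frac13\min\{\pi(x),\pi(y)\}(\Delta f)^2$ to $\D(P;f)$. The sum of the
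reciprocals of these weights along a leg is at most $3\Sigma/v$ if $z_i=1$, and
at most $3A\Sigma/v$ if $z_i=-1$. In both cases its product with the mass of the
leg is at most $3A\Sigma^2$. The moves between legs contribute
$\frac v3\sum_i(f(i,0)-\bar f)^2$, where $\bar f=m^{-1}\sum_if(i,0)$. By the
Cauchy-Schwarz inequality along each leg,
\[
\V_\pi[f]\le2\sum_{i,j}\pi(i,j)\bigl(f(i,j)-f(i,0)\bigr)^2
+2vA\Sigma\sum_i\bigl(f(i,0)-\bar f\bigr)^2\le6A\Sigma^2\,\D(P;f).
\]
Since $1-e^{-\lambda(D+1)}\le4\sigma$ and $1-e^{-\lambda}\ge\lambda/2$, we have
$\Sigma\le8\sigma/\lambda$. So for every $m$ and $z$ the relaxation time is at
most $\tau(D):=384A\sigma^2/\lambda^2$.

Now $\tau(1)\le96e<300$ and $\tau(D+2)\le4e^2\tau(D)$. Let $D$ be the largest
odd integer with $\tau(D)\le\tau$. Then all these problems lie in
$\mathcal P(\tau,\lambda)$, and
\begin{equation}\label{eq:As}
A\sigma^2\gtrsim\tau\lambda^2 .
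\end{equation}
If $\lambda D\ge1$ then $\sigma\ge\tanh(1/4)$, and otherwise $A\le e$. Hence
$\sigma\gtrsim\min\{1,\sqrt\tau\lambda\}$, and $u:=60\eps/\sigma\le1$ if $c$ is
small enough.

\emph{A testing problem.} For $a\in\{0,u\}$, let $H_a$ be the hypothesis that
the $z_i$ are independent with $\mathbb P(z_i=1)=p_a:=(1+a)/(1+a+A)$. By
\eqref{eq:piQ}, as $m\to\infty$, $\pi(Q)$ converges in probability to $0$ under
$H_0$ and to $\sigma u/(2+u)\ge20\eps$ under $H_u$.

Let $N$ be the supremum over the class of the expected number of evaluations at
levels $\ge\ell$; we may assume it is finite. Stop the algorithm if it asks for
more than $16N$ of them, and otherwise compare its output with $10\eps$. For
large $m$, $\pi(Q)$ is within $2\eps$ of its limit with probability at least
$63/64$. By the inequalities of Markov and Chebyshev, the test then errs with
probability at most $\frac1{16}+\frac1{64}+\frac1{64}<\frac18$ under either
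hypothesis. So the two laws of the information seen by the stopped algorithm are
at total variation distance at least $3/4$.

We bound this distance from above. Let $I$ be the leg of the initial draw, and
reveal $z_I$ for free. Relative to independent signs and a uniform $I$, the pair
$(z,I)$ has density $b(z_I)/(m^{-1}\sum_ib(z_i))$, where $b(1)=A$ and $b(-1)=1$.
By the law of large numbers we may replace the denominator by its mean, at a
cost $o(1)$ in total variation. Then $I$ is uniform, $z_I=1$ with probability
$(1+a)/(2+a)$, and the other signs keep their independent laws. The position of
the draw within its leg depends only on $z_I$. So the initial information
contributes at most $u/4\le1/4$ to the distance.

Evaluations below level $\ell$ reveal nothing, and each other evaluation reveals
at most one new sign. The relative entropy per sign is at most
$(p_u-p_0)^2/(p_0(1-p_0))\le u^2/A$. The chain rule and Pinsker's inequality
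give
\[
\tfrac34\le o(1)+\tfrac14+(8Nu^2/A)^{1/2}.
\]
Letting $m\to\infty$, we get $N\ge A/(32u^2)\gtrsim A\sigma^2\eps^{-2}$. Now use
\eqref{eq:As}.\qed

\subsection{Proof of Corollary~\ref{cor:opt}}\label{ss:conc}

We need a version of the concentration argument of Gromov and Milman \cite{GM}
that allows an exceptional set of proposals.

\begin{lemma}\label{lem:conc}
Suppose Assumption~\ref{ass:gap} holds, and let $G$ and $\rho$ be as in
Assumption~\ref{ass:local}. Let $\psi$ have median $c$ under $\pi$ and satisfy
$|\Delta\psi|\le\lambda$ on $G$, with $\lambda>0$. Then
\[
\pi\bigl(|\psi-c|>2\sqrt\tau\lambda\lceil\log_2(1/\rho)\rceil\bigr)\le6\tau\rho .
\]
\end{lemma}

\begin{proof}
Put $a=2\sqrt\tau\lambda$ and $F(t)=\pi(\psi>t)$. For $t\ge c$ let
$f=\min\{1,(\psi-t)^+/a\}$. Since $\pi(f>0)\le1/2$, we have
$\V_\pi[f]\ge\pi(f^2)/2\ge F(t+a)/2$. Both marginals of $\pi\otimes P$ equal
$\pi$, so $\D(P;f)\le(\lambda/a)^2F(t)+\rho/2$. Thus
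$F(t+a)\le F(t)/2+\tau\rho$, and $F(c+ia)\le2^{-i}+2\tau\rho$ for $i\ge0$. Take
$i=\lceil\log_2(1/\rho)\rceil$, and apply the same argument to $-\psi$.
\end{proof}

To prove (i), put $\rho=(\eps/(ML\tau))^7$ and $\rho_0=\rho/(7(L+1)\tau)$. Let
$c_\ell$ be a median of $\psi_\ell$, and put
$\delta_\ell=3\sqrt\tau\lambda_\ell\lceil\log_2(1/\rho_0)\rceil$. Let $G_0$ be
the set of full measure on which $|\Delta\psi_\ell|\le\lambda_\ell$ for all
$\ell$. If $(x,y)\in G_0$ and $|\psi_\ell(x)-c_\ell|\le\frac23\delta_\ell$ for
all $\ell\le L$, then $x,y\in S$. By Lemma~\ref{lem:conc}, applied with
$\rho_0$, the set $G=G_0\cap(S\times S)$ has $(\pi\otimes q)(G^c)\le\rho$. So
Theorem~\ref{thm:cost} applies. For $1\le\ell\le k$ we have $\delta_{\ell-1}>1$,
and hence $V_\ell=\Ot(\tau\lambda_{\ell-1}^2)$. Dividing $\eps$ by a universal
constant gives (i).

For the upper bound in (ii), take the least admissible $L$. Then
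$L=O(\log(M\tau/\eps))$, and $s^{\alpha L}$ equals $\sqrt\tau/\eps$ up to a
logarithmic factor. It remains to sum
$(1+\tau\eps^{-2}s^{-2\alpha(\ell-1)})s^{\gamma\ell}$ over $\ell\le L$. For the
lower bound, apply Theorem~\ref{thm:lower} twice. The case $\ell=0$ gives a cost
of at least $c\tau\eps^{-2}$. The largest $\ell$ with
$\eps\le c\sqrt\tau\lambda_{\ell-1}$ gives at least $1/c$ evaluations in
expectation, each costing at least $(c\sqrt\tau/\eps)^{\gamma/\alpha}$.\qed

\section{Implementation}\label{sec:impl}

The tuning uses only upper bounds for $\tau$, $M$, $\lambda_\ell$ and
$\delta_\ell$, together with the chosen $\rho$. The sets $G$ and $S$, the
constants $c_\ell$ and the normalizing constants appear only in the proofs. A
poor choice of the $n_\ell$ affects the speed of Algorithm~\ref{alg}, but not
its invariant measure.

\subsection{A continuation-type initialization}

A warm start is also assumed in \cite{MNT,KS}. Without overlap it cannot be
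taken from a coarse posterior. It can, however, be built from one by the
familiar device of annealing, provided the intermediate posteriors mix as well.
Put $\Phi_{L+1}=\Phi$. For $t\in[0,L+1]$, let $\Phi^t$ interpolate
$\Phi_0,\dots,\Phi_{L+1}$ piecewise linearly, and let $\pi^t$ be its posterior.

\begin{proposition}\label{prop:cold}
Suppose Assumption~\ref{ass:local} holds with $0<\lambda_L\le\lambda_0\le1$.
Suppose that, for every $t$, the MH kernel for $\Phi^t$ has relaxation time at
most $\tau$ and $(\pi^t\otimes q)(G^c)\le\rho\le1/(600\tau)$. Put
$b_\ell=4\sqrt\tau\lambda_{\ell-1}\lceil\log_2(1/\rho)\rceil$ and suppose
$b_{L+1}\le1$. From one draw of $\pi_0$ one can produce a state whose law is
within total variation distance $\Ot(\tau\sqrt\rho)$ of a $15$-warm law for
$\pi$. The expected number of evaluations of $\Phi_\ell$ is $\Ot(V_\ell^{3/2})$
for $0\le\ell\le L$.
\end{proposition}

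\begin{proof}
Fix $1\le\ell\le L+1$ and put $u=\Phi_\ell-\Phi_{\ell-1}$, so that
$|\Delta u|\le2\lambda_{\ell-1}$ on $G$. Let $\zeta=6\tau\rho\le1/100$. By
Lemma~\ref{lem:conc}, each $\pi^t$ gives mass at least $1-\zeta$ to a set
$E_t=\{|u-c_t|\le b_\ell\}$. Let $t<t'$ lie in $[\ell-1,\ell]$ with
$t'-t\le1/b_\ell$. The density $\dd\pi^{t'}/\dd\pi^t$ is proportional to
$e^{-(t'-t)u}$.

We claim that $\pi^{t'}(E_t)>1/2$. Otherwise, by continuity, we may decrease
$t'$ until $\pi^{t'}(E_t)=1/2$. Then $E_{t'}$ meets $E_t$, so it lies in
$E=\{|u-c_t|\le3b_\ell\}$. This gives the contradiction
\[
1-2\zeta\le\frac{\pi^{t'}(E\setminus E_t)}{\pi^{t'}(E_t)}
\le\frac{e^4\zeta}{1-\zeta}.
\]
Therefore $\pi^t(\cdot\mid E_t)\le2e^2\pi^{t'}\le15\pi^{t'}$. So $\pi^t$ is
within distance $\zeta$ of a $15$-warm law for $\pi^{t'}$.

For $\ell\le L$, divide $[\ell-1,\ell]$ into $\lceil b_\ell\rceil=\Ot(V_\ell^{1/2})$
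equal parts. At each new node $t'$, apply Corollary~\ref{cor:sample} to the list
$\Phi_0,\dots,\Phi_{\ell-1},\Phi^{t'},\Phi^{t'}$, whose local errors are at most
$2\lambda_0,\dots,2\lambda_{\ell-1},0,0$. Each node adds $\Ot(\sqrt{\tau\rho})$
to the total variation error and uses $\Ot(V_i)$ evaluations at each level
$i\le\ell$. There are $\Ot(\sqrt\tau)$ nodes in all, and level $i$ is used at
$\Ot(V_i^{1/2})$ of them. The last interval needs no sampling, because
$b_{L+1}\le1$.
\end{proof}

For geometric rates this one-time cost is $\tau^{3/2}+\tau^g$ plus one
evaluation at level $L$, up to logarithms. When $g\ge3/2$ or
$\eps\le\tau^{-1/4}$, it does not change the cost in
Corollary~\ref{cor:opt}(ii).

\section{Examples}\label{sec:ex}

\subsection{Strongly log-concave posteriors}

Let $\mu$ be Lebesgue measure on $\R^d$, let $aI\preceq\nabla^2\Phi\preceq bI$
with $a>0$, and put $\kappa=b/a$. Suppose that $\psi_\ell$ is
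$\Lambda_\ell$-Lipschitz, with $\Lambda_\ell$ nonincreasing. The approximations
need not be convex or smooth. Take $q(x,\cdot)=\mathcal N(x,h^2I)$ with
$h^2=1/(2bd)$. For this step size the spectral gap of $P$ is at least a
universal constant times $1/(\kappa d)$ \cite{ALPW24}. So
Assumption~\ref{ass:gap} holds with $\tau\lesssim\kappa d$.

\begin{lemma}
If $\psi$ is $\Lambda$-Lipschitz, then
$(\pi\otimes q)(|\Delta\psi|>t)\le2\exp(-t^2/(4h^2\Lambda^2))$ for $t>0$.
\end{lemma}

\begin{proof}
Let $\phi$ be the density of $\mathcal N(0,\frac12h^2I)$. The density of
$\pi\otimes q$ is $\int\pi(x)\phi(x-z)\phi(y-z)\,\dd z$. For fixed $z$, Gaussian
concentration shows that $\{|\Delta\psi|>t\}$ has probability at most
$2e^{-t^2/(2h^2\Lambda^2)}$ under $\phi(x-z)\phi(y-z)$. Convexity of $\Phi$
gives $\int\pi(x)^2\phi(x-z)\,\dd x\le\pi(z)^2e^{h^2|\nabla\Phi(z)|^2}$. By the
Cauchy-Schwarz inequality for each $z$,
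\[
(\pi\otimes q)(|\Delta\psi|>t)\le\sqrt2\,e^{-t^2/(4h^2\Lambda^2)}\,
\pi\bigl(e^{h^2|\nabla\Phi|^2/2}\bigr).
\]
Integrating the inequality
$\pi(x-v)\ge\pi(x)e^{\langle v,\nabla\Phi(x)\rangle-b|v|^2/2}$ over $x$ gives
$\pi(e^{\langle v,\nabla\Phi\rangle})\le e^{b|v|^2/2}$. Averaging over
$v\sim\mathcal N(0,h^2I)$ bounds the last factor above by
$(1-bh^2)^{-d/2}\le\sqrt2$.
\end{proof}

Assumption~\ref{ass:local} therefore holds for every $\rho$, with
$\lambda_\ell^2=4h^2\Lambda_\ell^2\log(2(L+1)/\rho)$, and
$\tau\lambda_\ell^2=\Ot(\Lambda_\ell^2/a)$. Let $\Phi_L=\Phi$. By
Corollary~\ref{cor:sample}, one sample from a warm start needs $\Ot(\kappa d)$
evaluations of $\Phi_0$ and
\[
\Ot(1+\Lambda_{\ell-1}^2/a)\quad\text{evaluations of }\Phi_\ell,\qquad\ell\ge1 .
\]
For comparison, \cite{KS} assumes $\Lambda_0^2\lesssim b\max\{1,\kappa/d\}$ on a
ball and obtains $O(\kappa\max\{\kappa,d\})$ steps with the exact potential.
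When that error bound holds globally, MLDA needs
$\Ot(\kappa\max\{\kappa,d\}/d)$ exact evaluations.

\subsection{Shifting Gaussians}

Let $\pi=\mathcal N(0,I_d)$ and
$\pi_\ell=\mathcal N(s^{-\alpha\ell}(1,\dots,1),I_d)$. This is a
$d$-dimensional version of the example in \cite[Section 7.2]{MNT}. The
$\chi^2$-divergence between $\pi$ and $\pi_\ell$ is
$\exp(ds^{-2\alpha\ell})-1$. So the first overlapping level costs about $d^g$,
and $d$ random walk steps at that level cost $d^{1+g}$. The previous example
applies with $a=b=1$ and $\Lambda_\ell=\sqrt d\,s^{-\alpha\ell}$. At a fixed
tolerance it gives the cost $d^{\max\{1,g\}}$, up to logarithms.

\subsection{Inverse problems with moment bounds on the error}

In the setting of \cite[Section 5]{MNT}, $\mu$ is a probability measure,
$\Phi\ge0$, and
\[
|\psi_\ell|\le Bs^{-\alpha\ell},\qquad\mu(e^B)<\infty,\qquad
Q\in L_2(\mu),\qquad\|Q_\ell-Q\|_{L_2(\mu)}=O(s^{-\alpha_q\ell}).
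\]
In this example, constants may depend on the problem. Let $q$ be any
$\mu$-reversible proposal, such as pCN, for which Assumption~\ref{ass:gap}
holds. Alternatively, let $q\ge c\pi$ be an independent proposal with density in
$L_r(\mu)$, $r>1$, as in \cite{MNT}. In that case $P(x,\cdot)\ge c\pi$, so
Assumption~\ref{ass:gap} holds with $\tau=1/c$.

Since $\dd\pi/\dd\mu$ is bounded, $B$ has exponential tails under both marginals
of $\pi\otimes q$. Take $t=C\log(2/\rho)$, $G=\{B\le t\}^2$ and
$\alpha_w=\min\{\alpha,\alpha_q\}$. After rescaling $Q$, Assumptions
\ref{ass:local} and \ref{ass:global} hold with
$\delta_\ell=Cts^{-\alpha_w\ell}$ and $\lambda_\ell=2\delta_\ell$. The levels up
to $k$ have polylogarithmic cost, so Theorem~\ref{thm:cost} gives the total cost
\[
\tau\eps^{-2}+\eps^{-\gamma/\alpha_w}
\]
up to logarithms. For $\gamma=2\alpha=2\alpha_q$ the exponent in $\eps$ is $2$,
as for the reweighting methods cited in the introduction. The variance bound of
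\cite{MNT} leads to an exponent of at least $3$. No uniformity in the level has
to be postulated here. If $B$ only has moments of all orders, as is typical for
log-normal coefficients, take $t=C_p\,\rho^{-1/p}$ with $p$ large. The
logarithms are then replaced by an arbitrarily small power of $\tau/\eps$.

\section{Conclusions and future outlook}\label{sec:concl}

The worst-case cost of multi-level Bayesian computation is governed by the
relaxation time of the exact chain and by the errors in one acceptance ratio. Up
to logarithms, $\tau\lambda_{\ell-1}^2\eps^{-2}$ evaluations at level $\ell$ are
necessary and sufficient. Delayed acceptance attains this count on the levels
that do not overlap the posterior, and reweighting attains it on the others.

Several questions remain. We have not optimized the logarithmic factors. The
mixing proof uses geometric subchain lengths and approximations that do not
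depend on the current state, so fixed lengths and adaptive error models are not
covered. Finally, Proposition~\ref{prop:cold} needs assumptions on the
intermediate posteriors, and we do not know whether its exponent $3/2$ is
optimal.

\appendix
\section{Bounding the statistical MSE}

We collect the consequences of a weak Poincar\'e inequality that were used
above. The argument is standard; see \cite{RW,ALPW22}.

\begin{lemma}\label{lem:app}
Let $K$ be positive and $\pi$-reversible, and suppose it satisfies
$\mathrm{WP}(T,\omega)$ with $T\ge1$.
\begin{enumerate}
\item[(i)] If $\nu\le M\pi$, then
$\|\nu K^t-\pi\|_{\mathrm{TV}}^2\le Me^{-t/T}+M^2\omega$ for all $t\in\mathbb N$.
\item[(ii)] Let $(Z_i)$ be the stationary chain, let $h\in L_2(\pi)$ have mean
zero, and let $B>0$. Then $N^{-1}\sum_{i=1}^Nh(Z_i)=U+U'$, where
\[
\E U^2\le8T\|h\|_{L_2(\pi)}^2/N+4B^2\omega,\qquad
\E|U'|\le2\|h\|_{L_2(\pi)}^2/B .
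\]
\end{enumerate}
\end{lemma}

\begin{proof}
For bounded $f$ put $v_t=\V_\pi[K^tf]$. Since $0\preceq K\preceq I$, we have
$I-K\preceq I-K^2$, and so $\D(K;K^tf)\le v_t-v_{t+1}$. Also
$\osc K^tf\le\osc f$. Hence $v_{t+1}\le(1-1/T)v_t+\omega(\osc f)^2/T$, which
gives
\begin{equation}\label{eq:decay}
v_t\le e^{-t/T}v_0+\omega(\osc f)^2 .
\end{equation}
For (i), take $f=\dd\nu/\dd\pi$. Then $K^tf$ is the density of $\nu K^t$, and
$v_0\le M$.

For (ii), take $f=h\mathbf 1_{\{|h|\le B\}}$ and
$U=N^{-1}\sum_if(Z_i)-\pi(f)$. Then
$\E|U'|\le2\pi(|h-f|)\le2\|h\|_{L_2(\pi)}^2/B$. Since $0\preceq K\preceq I$, the
covariance of $f(Z_i)$ and $f(Z_{i+t})$ is at most $v_{\lfloor t/2\rfloor}$. Sum
\eqref{eq:decay} over all pairs of indices, using $v_0\le\|h\|_{L_2(\pi)}^2$,
$\osc f\le2B$ and $\sum_{t\ge0}e^{-t/T}\le2T$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ALPW22} C.~Andrieu, A.~Lee, S.~Power and A.~Q.~Wang, Comparison of
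Markov chains via weak Poincar\'e inequalities with application to
pseudo-marginal MCMC, \emph{Ann. Statist.} 50 (2022).

\bibitem{ALPW24} C.~Andrieu, A.~Lee, S.~Power and A.~Q.~Wang, Explicit
convergence bounds for Metropolis Markov chains: isoperimetry, spectral gaps and
profiles, \emph{Ann. Appl. Probab.} 34 (2024).

\bibitem{BGLR} M.~Banterle, C.~Grazian, A.~Lee and C.~P.~Robert, Accelerating
Metropolis-Hastings algorithms by delayed acceptance, arXiv:1503.00996.

\bibitem{BJLTZ} A.~Beskos, A.~Jasra, K.~Law, R.~Tempone and Y.~Zhou, Multilevel
sequential Monte Carlo samplers, \emph{Stochastic Process. Appl.} 127 (2017).

\bibitem{CFJLV} N.~K.~Chada, J.~Franks, A.~Jasra, K.~Law and M.~Vihola, Unbiased
inference for discretely observed hidden Markov model diffusions,
\emph{SIAM/ASA J. Uncertain. Quantif.} 9 (2021).

\bibitem{CF} J.~A.~Christen and C.~Fox, Markov chain Monte Carlo using an
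approximation, \emph{J. Comput. Graph. Statist.} 14 (2005).

\bibitem{Davies} E.~B.~Davies, Explicit constants for Gaussian upper bounds on
heat kernels, \emph{Amer. J. Math.} 109 (1987).

\bibitem{DKST} T.~J.~Dodwell, C.~Ketelsen, R.~Scheichl and A.~L.~Teckentrup, A
hierarchical multilevel Markov chain Monte Carlo algorithm with applications to
uncertainty quantification in subsurface flow, \emph{SIAM/ASA J. Uncertain.
Quantif.} 3 (2015).

\bibitem{Giles} M.~B.~Giles, Multilevel Monte Carlo path simulation,
\emph{Oper. Res.} 56 (2008).

\bibitem{GLL} S.~Gopi, Y.~T.~Lee and D.~Liu, Private convex optimization via
exponential mechanism, arXiv:2203.00263.

\bibitem{GM} M.~Gromov and V.~D.~Milman, A topological application of the
isoperimetric inequality, \emph{Amer. J. Math.} 105 (1983).

\bibitem{HQS} V.~H.~Hoang, J.~H.~Quek and Ch.~Schwab, Analysis of a multilevel
Markov chain Monte Carlo finite element method for Bayesian inversion of
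log-normal diffusions, \emph{Inverse Problems} 36 (2020).

\bibitem{HSS} V.~H.~Hoang, Ch.~Schwab and A.~M.~Stuart, Complexity analysis of
accelerated MCMC methods for Bayesian inversion, \emph{Inverse Problems} 29
(2013).

\bibitem{KS} R.~Kutri and R.~Scheichl, Fast-mixing Markov chains without
gradients, arXiv:2606.27564.

\bibitem{Liu} J.~S.~Liu, \emph{Monte Carlo Strategies in Scientific Computing},
Springer, 2001.

\bibitem{MLDA} M.~B.~Lykkegaard, T.~J.~Dodwell, C.~Fox, G.~Mingas and
R.~Scheichl, Multilevel delayed acceptance MCMC, \emph{SIAM/ASA J. Uncertain.
Quantif.} 11 (2023); arXiv:2202.03876.

\bibitem{MNT} J.~P.~Madrigal-Cianci, F.~Nobile and R.~Tempone, Analysis of a
class of multi-level Markov chain Monte Carlo algorithms based on independent
Metropolis-Hastings, arXiv:2105.02035.

\bibitem{RW} M.~R\"ockner and F.-Y.~Wang, Weak Poincar\'e inequalities and
$L^2$-convergence rates of Markov semigroups, \emph{J. Funct. Anal.} 185 (2001).

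\bibitem{RU} D.~Rudolf and M.~Ullrich, Positivity of hit-and-run and related
algorithms, \emph{Electron. Commun. Probab.} 18 (2013).

\bibitem{SST} R.~Scheichl, A.~M.~Stuart and A.~L.~Teckentrup, Quasi-Monte Carlo
and multilevel Monte Carlo methods for computing posterior expectations in
elliptic inverse problems, \emph{SIAM/ASA J. Uncertain. Quantif.} 5 (2017).

\bibitem{Tierney} L.~Tierney, A note on Metropolis-Hastings kernels for general
state spaces, \emph{Ann. Appl. Probab.} 8 (1998).

\bibitem{VLS} P.~Vanmechelen, G.~Lombaert and G.~Samaey, Multilevel Markov chain
Monte Carlo with likelihood scaling for Bayesian inversion with high-resolution
observations, \emph{SIAM/ASA J. Uncertain. Quantif.} 13 (2025).

\bibitem{FLARE} H.~Venkatesan, C.~Shelton, M.-F.~Ho, S.~Bird and M.~Wu, FLARE
MCMC: fidelity-based layer-adaptive recursive proposals for MCMC,
arXiv:2608.13774.

\end{thebibliography}
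\end{document}
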